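\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Po}{\mathbb{P}^1}
\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\au}{\underline{a}}
\newcommand{\tg}{\mathcal{T}_G}
\newcommand{\ts}{\tau^*}
\newcommand{\mgra}{\mathcal{M}(G,r,\au)}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-$p$-ordinary abelian covers: the optimal bound]
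{The optimal bound for the existence of non-$p$-ordinary smooth abelian covers of $\Po$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the family of smooth covers of $\Po$ with abelian Galois group $G$, with $r\geq4$ branch points and given inertia, in characteristic $p\nmid|G|$. Lin, Mantovan and Singhal proved that it has a non-$p$-ordinary member if $|G|$ is odd, the signature satisfies an auxiliary hypothesis, and $p$ exceeds a bound of the order of $r^2|G|$. We remove both hypotheses and replace the bound by $p\geq 11$. For $p=7$ exactly two families have no such member, and for every $r$ we determine the primes at which exceptions occur. These results follow from a numerical condition which, for all $G$, $r$ and $p$, is necessary and sufficient for every smooth cover in the family to be $p$-ordinary. We obtain it by classifying the complements of the Hodge filtration modulo $p$ that are horizontal for the Gauss--Manin connection.
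\end{abstract}

\maketitle

\section{Introduction}

The arithmetic Schottky problem in characteristic $p$ asks which Newton polygons and Ekedahl--Oort types belong to Jacobians of smooth curves. We study it inside families of abelian covers of the projective line.

Let $G$ be a finite abelian group. A monodromy datum $(G,r,\au)$ consists of non-zero elements $a(1),\dots,a(r)$ which generate $G$ and have sum $0$. We write $\mgra$ for the Hurwitz space of \emph{smooth} $G$-covers of $\Po$ with $r$ branch points and local monodromy $a(i)$ at the $i$-th one. The Torelli morphism maps it to a PEL-type moduli space $\mathrm{Sh}(\D)$, and both spaces have good reduction at every prime $p\nmid|G|$. By Moonen \cite{Moonen}, the open Newton stratum of $\mathrm{Sh}(\D)_{\fpb}$ (the $\mu$-ordinary one) equals the open Ekedahl--Oort stratum (the $p$-ordinary one). A cover is called $\D$-ordinary if its Jacobian lies in this stratum.

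The generic cover is $\D$-ordinary. After the work of Bouw \cite{Bouw} on the $p$-rank, this was proved by Lin, Mantovan and Singhal \cite{LMS1} for $r\leq5$ and large $p$, and recently by Blache \cite{Blache} in general. The opposite question, whether some smooth cover fails to be $\D$-ordinary, is the subject of \cite{LMS2}. Let $\tg$ be the character group of $G$, let $\ts$ be the conjugate of $\tau\in\tg$, and let $f:\tg\to\Z_{\geq0}$ be the signature type. By \cite[Theorem 1]{LMS2}, the answer is positive if
\begin{itemize}
\item $|G|$ is odd;
\item some $\tau\in\tg$ has $f(\tau)=1$ and $f(\ts)\geq1$ (assumption (A1));
\item $p>(3\binom r2+r-2)|G|$, or $r=4$ and $p>3|G|$.
\end{itemize}
We show that the first two conditions are unnecessary, and we find the optimal form of the third, which does not involve $G$.

\begin{theorem}\label{thm:main}
Let $(G,r,\au)$ be an abelian monodromy datum with $r\geq4$, and let $p\nmid|G|$ be a prime. The non-$\D$-ordinary locus of $\mgra_{\fpb}$ is non-empty in each of the following cases:
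\begin{enumerate}
\item $p\geq11$;
\item $p=7$, and the datum is not equivalent to
\[
\gamma_8=(\Z/8\Z,4,(1,4,5,6))\quad\text{or}\quad\gamma_9=(\Z/9\Z,4,(1,4,6,7));
\]
\item $p=5$ and $r\geq6$;
\item $p=3$ and $r\geq7$.
\end{enumerate}
This is optimal. The locus is empty for $\gamma_8$ and $\gamma_9$ at $p=7$. For every pair $(p,r)$ with $p\leq5$ and $r\geq4$ which is not covered by (3) or (4), it is empty for some cyclic monodromy datum with $r$ branch points.
\end{theorem}

Here equivalence means equality up to an isomorphism of groups and a permutation of the branch points. For instance, in characteristic $7$ the genus $7$ curve $y^9=x(x-1)^4(x-t)^7$ is ordinary for every $t\neq0,1$.

We deduce Theorem \ref{thm:main} from a criterion that decides the question for each datum and each prime. Define the \emph{exponents} $\alpha_i(\tau)\in[0,1)$ of $\tau\in\tg$ by $\tau(a(i))=\exp(-2\pi\sqrt{-1}\,\alpha_i(\tau))$. We write $\tg$ additively. The Chevalley--Weil formula reads
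\begin{equation}\label{eq:CW}
f(\tau)=-1+\sum_{i=1}^r\alpha_i(\tau)\quad(\tau\neq0),\qquad f(0)=0.
\end{equation}
Call $\tau$ \emph{indefinite} if $f(\tau)\geq1$ and $f(\ts)\geq1$. Let $k(\tau)$ be the least integer $k\geq1$ with $f(p^k\tau)=f(\tau)$, and consider the condition
\[
(S_\tau)\qquad\qquad \#\{\,i\mid 0<\alpha_i(\tau)<p^{-k(\tau)}\}\ \geq\ f(\ts).
\]

\begin{theorem}\label{thm:criterion}
Let $(G,r,\au)$ be an abelian monodromy datum, and let $p\nmid|G|$ be a prime. The non-$\D$-ordinary locus of $\mgra_{\fpb}$ is empty if and only if, for every indefinite $\tau\in\tg$, at least one of $(S_\tau)$ and $(S_{\ts})$ holds.
\end{theorem}

Our proofs do not use generic $\D$-ordinariness. Combining the two theorems with it \cite[Theorem 1.1]{Blache} gives the following.

\begin{corollary}
The Newton polygon is constant on $\mgra_{\fpb}$ exactly when the condition of Theorem \ref{thm:criterion} holds, and so is the Ekedahl--Oort type. Neither is constant if $r\geq4$ and $p\geq11$.
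\end{corollary}

For one-dimensional families there are also quantitative results. Cavalieri and Pries \cite{CP} give a mass formula when the generic curve is ordinary, \cite[Theorem 2]{LMS2} bounds the number of non-$\D$-ordinary points from below under a further hypothesis, and Bogo and Li \cite{BL} count non-ordinary points on genus zero curves in Hilbert modular varieties. Work in progress of Yi on covers of prime degree with non-maximal $p$-rank is reported in \cite{LMS2}.

\begin{remark}
For $p\leq5$, Theorem \ref{thm:criterion} characterizes the exceptional data, but we do not list them. There are infinitely many for $p=2$ and for $p=3$ (Section \ref{sec:examples}). We also do not determine which non-$\D$-ordinary strata are non-empty.
\end{remark}

The method of \cite{LMS2} compares the degree of a partial Hasse--Witt invariant with its orders of vanishing along the boundary. Ours is different. If all smooth covers are $\D$-ordinary, then each eigenspace of the Hodge bundle has a horizontal complement defined on the whole Hurwitz space. Such a complement is a solution of a system of quadratic differential equations with poles only on the boundary. We show that it, or its orthogonal, must be spanned by classes attached to branch points whose exponent is divisible by $p$. Following these classes backwards under Frobenius gives Theorem \ref{thm:criterion}. Theorem \ref{thm:main} then becomes a problem about fractional parts.

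Several ingredients are well known. Differential equations have been used to study zeros of Hasse invariants since Igusa \cite{Igusa}. The connection we use is that of the Lauricella hypergeometric functions \cite{DM}; its reduction modulo $p$ is studied, in the form of the KZ equations, in \cite{SV,VV}. A canonical complement to the Hodge bundle on the $\mu$-ordinary locus appears in the work of Eischen and Mantovan \cite{EM}, and divided exterior powers of Frobenius are used by Goldring and Nicole \cite{GN} to detect that locus.

Section \ref{sec:pre} recalls the $\D$-ordinary polygon and reduces the theorems to four propositions. In Section \ref{sec:dR} we compute the Gauss--Manin connection and Frobenius on a convenient set of classes, and in Section \ref{sec:criterion} we prove the criterion. Sections \ref{sec:four} and \ref{sec:more} apply it to covers with four and with more than four branch points. Section \ref{sec:examples} contains the examples which show optimality. Appendix \ref{app} contains a computation needed only for $p=7$ and $r=4$.

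\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
For a real number $z$, let $\langle z\rangle$ be its fractional part and $\|z\|$ its distance to the nearest integer. Throughout, $p\nmid|G|$. Let $\mathbb W$ be the ring of Witt vectors of $\fpb$. We fix an identification of the roots of unity of order prime to $p$ in $\mathbb C$ with those in $\mathbb W$, so that characters of $G$ take values in $\mathbb W$. A Frobenius orbit is an orbit $\OO$ of $\tau\mapsto p\tau$ on $\tg$, and $\OO^*=\{\ts\mid\tau\in\OO\}$.

Each $\alpha_i$ induces a non-zero homomorphism $\tg\to\Q/\Z$. By \eqref{eq:CW}, for $\tau\neq0$ the sum $f(\tau)+f(\ts)$ is two less than the number of non-zero exponents. It is therefore constant on Frobenius orbits, and $k(\tau)=k(\ts)$.

The exponents lie in $\Z_{(p)}$, so they can be reduced modulo $p$. From $\alpha_i(p\tau)=p\alpha_i(\tau)-\lfloor p\alpha_i(\tau)\rfloor$ we get
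\begin{equation}\label{eq:digit}
\alpha_i(p\tau)\equiv0\bmod p\iff\alpha_i(\tau)<1/p\iff\alpha_i(p\tau)=p\alpha_i(\tau).
\end{equation}

\subsection{The $\D$-ordinary locus}\label{sec:ord}
Let $C$ be a cover in $\mgra(\fpb)$, and write $H^1_{\rm cris}(C/\mathbb W)=\bigoplus_\sigma M_\sigma$ for the decomposition under $G$. Fix a Frobenius orbit $\OO$, and let $n=f(\sigma)+f(\sigma^*)$ be the rank of $M_\sigma$ for $\sigma\in\OO$. The Frobenius $F:M_\sigma\to M_{p\sigma}$ has $f(\sigma^*)$ elementary divisors equal to $1$, and the others equal $p$. Hence, for $0\leq d\leq n$, the map
\begin{equation}\label{eq:Phi}
\Phi_\sigma=p^{-\max\{0,\,d-f(\sigma^*)\}}\,{\textstyle\bigwedge^d}F:\ {\textstyle\bigwedge^d}M_\sigma\longrightarrow{\textstyle\bigwedge^d}M_{p\sigma}
\end{equation}
is integral, and it is bijective for $d=0,n$. Let $\nu_\OO$ be the Newton polygon of $F^{|\OO|}$ on $M_\sigma$, viewed as a convex function on $[0,n]$. Its value at $d$ is the least slope of $\bigwedge^dF^{|\OO|}$. So $\nu_\OO$ lies on or above the polygon
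\[
\mu_\OO(d)=\sum_{\sigma\in\OO}\max\{0,\,d-f(\sigma^*)\},
\]
and has the same endpoints. The break points of $\mu_\OO$ are at the values $d=f(\ts)$ with $\tau\in\OO$ indefinite.

We call $C$ \emph{$\OO$-ordinary} if $\nu_\OO=\mu_\OO$. By duality this is equivalent to being $\OO^*$-ordinary. The cover is $\D$-ordinary if and only if it is $\OO$-ordinary for all $\OO$ (see \cite[Section 2]{LMS1}).

We use the following form of \cite[Theorem 1.3.7]{Moonen}, also recalled in \cite[Section 2]{LMS1}. If $C$ is $\OO$-ordinary, then the spaces $M_\sigma/pM_\sigma$, $\sigma\in\OO$, have bases $e_{\sigma,1},\dots,e_{\sigma,n}$ such that
\begin{equation}\label{eq:standard}
\begin{aligned}
Fe_{\sigma,j}&=e_{p\sigma,j},& Ve_{p\sigma,j}&=0&&\text{for }j\leq f(\sigma^*),\\
Fe_{\sigma,j}&=0,& Ve_{p\sigma,j}&=e_{\sigma,j}&&\text{for }j>f(\sigma^*).
\end{aligned}
\end{equation}

\subsection{Reduction to the cyclic case}

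\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:criterion}]
If $\OO$ contains no indefinite character, then $\mu_\OO$ is a straight line, and every cover is $\OO$-ordinary. Otherwise, let $N$ be the common kernel of the characters in $\OO$. The quotient $C/N$ is a cyclic cover, branched at the (at least four) points where these characters have non-zero exponent. The characters in $\OO$ are faithful on $G/N$, and passing to $C/N$ changes neither the modules $M_\sigma$, $\sigma\in\OO$, nor the conditions $(S_\sigma)$, $(S_{\sigma^*})$. Every cover with the monodromy datum of $C/N$ arises in this way, since the branch points of $C$ can be chosen freely. So Theorem \ref{thm:criterion} follows from Proposition \ref{prop:orbit}.

The existence statements of Theorem \ref{thm:main} are deduced from Theorem \ref{thm:criterion} in Proposition \ref{prop:four} for $r=4$, and in Proposition \ref{prop:more} for $r\geq5$. Optimality is Proposition \ref{prop:examples}.
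\end{proof}

\section{The de Rham cohomology of cyclic covers of $\Po$}\label{sec:dR}

\begin{notation}\label{not:cyclic}
In Sections \ref{sec:dR} and \ref{sec:criterion}, $G=\Z/m\Z$, $r\geq4$, and all characters considered are faithful. Their exponents are therefore non-zero, $\alpha_i(\ts)=1-\alpha_i(\tau)$, and $f(\tau)+f(\ts)=r-2$. Put
\[
R=\fpb\big[x_1,\dots,x_r,\ (x_i-x_j)^{-1}\ (i\neq j)\big],\qquad \Pi(x)=\prod_{i=1}^r(x-x_i).
\]
Let $C\to\Spec R$ be the smooth projective family with equation $y^m=\prod_i(x-x_i)^{a(i)}$. Every cover in $\mgra(\fpb)$ is one of its fibers. We write $\partial_i=\partial/\partial x_i$, and a prime denotes $\partial/\partial x$.
\end{notation}

Let $H_\tau$ be the $\tau$-eigenspace of $H^1_{\rm dR}(C/R)$, let $\omega_\tau\subset H_\tau$ be the Hodge subbundle, and let $\nabla_i$ be the Gauss--Manin derivative along $\partial_i$. A submodule is \emph{horizontal} if it is stable under all $\nabla_i$. The cup product is a perfect horizontal pairing between $H_\tau$ and $H_{\ts}$, with $\omega_\tau^\perp=\omega_{\ts}$.

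Denote by ${}^{(p)}$ the pullback under the Frobenius of $R$. The maps $F:H_\tau^{(p)}\to H_{p\tau}$ and $V:H_{p\tau}\to H_\tau^{(p)}$ satisfy $\ker F=\im V=\omega_\tau^{(p)}$ and $\ker V=\im F$, and they are adjoint under the cup product. They are horizontal for the canonical connection on $H_\tau^{(p)}$, which preserves $U^{(p)}$ for every submodule $U\subset H_\tau$. We abbreviate $F(U^{(p)})$ and $V^{-1}(U^{(p)})$ to $F(U)$ and $V^{-1}(U)$. These submodules of $H_{p\tau}$ are always horizontal.

Let $u_\tau=\prod_i(x-x_i)^{-\alpha_i(\tau)}$. It is the product of a power of $y$ and integral powers of the $x-x_i$, hence a rational function on $C$, and it has weight $\tau$. We have
\begin{equation}\label{eq:u}
u_\tau u_{\ts}=1/\Pi,\qquad u_\tau^p=u_{p\tau}\prod_i(x-x_i)^{-\lfloor p\alpha_i(\tau)\rfloor}.
\end{equation}
The elements of $\omega_\tau$ are the forms
\[
[h]=h\,u_\tau\,dx,\qquad h\in R[x],\quad\deg h<f(\tau).
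\]
We write $[h]^*$ for the analogous elements of $\omega_{\ts}$, and we drop $\tau$ from the notation when it is fixed.

We need a class attached to each branch point, including those with $\alpha_i\equiv0\bmod p$. Fix $i$. Let $C_1\subset C$ be the complement of the fiber over $x_i$, and let $C_2$ be the complement of the fibers over the $x_j$, $j\neq i$. The forms
\[
\theta_1=\frac{\alpha_i\,u\,dx}{x-x_i},\qquad\theta_2=-\sum_{j\neq i}\frac{\alpha_j\,u\,dx}{x-x_j}
\]
are regular on $C_1$ and $C_2$ respectively. The function $u$ is regular on $C_1\cap C_2$, and $\theta_1-\theta_2=d(-u)$.

\begin{definition}
Let $\eta_i=\eta_i(\tau)\in H_\tau$ be the class of the \v Cech--de Rham cocycle $(\theta_1,\theta_2,-u)$.
\end{definition}

\begin{lemma}\label{lem:formulas}
After multiplying the cup product by a non-zero constant, the following hold.
\begin{enumerate}
\item $\langle\eta_i,[h]^*\rangle=h(x_i)/\Pi'(x_i)$. In particular, any $f(\ts)$ of the classes $\eta_i$ form a basis of $H_\tau/\omega_\tau$.
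\item For $\deg h<f(\tau)$ and $i\neq j$,
\[
\nabla_j[h]=\Big[\partial_jh+\alpha_j\frac{h-h(x_j)}{x-x_j}\Big]+h(x_j)\eta_j,\qquad
\nabla_j\eta_i=\frac{\alpha_j\eta_i-\alpha_i\eta_j}{x_i-x_j}.
\]
\item For $\phi\in R[x]$ of degree at most $f(\tau)+1$,
\[
\sum_i\phi(x_i)\eta_i=\Big[\phi'-\sum_i\alpha_i\frac{\phi-\phi(x_i)}{x-x_i}\Big].
\]
\item If $\alpha_i(\tau)<1/p$, then $F\eta_i(\tau)$ is a unit of $R$ times $\eta_i(p\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to a universal sign, the cup product is the sum of the residues of $u_\tau\cdot h\,u_{\ts}\,dx=h\,dx/\Pi$ at the points above $x_i$. This sum is $m\,h(x_i)/\Pi'(x_i)$. The second assertion follows because $H_\tau/\omega_\tau$ is dual to $\omega_{\ts}$, and Vandermonde determinants in the $x_i$ are units.

(2), (3) The polynomial in brackets in (3) has degree less than $f(\tau)$, because $\sum_i\alpha_i=f(\tau)+1$. The family $C$ and the classes $[h]$, $\eta_i$ lift, with the same formulas, to $\mathbb W[x_1,\dots,x_r,(x_i-x_j)^{-1}]$. There the de Rham cohomology is locally free and compatible with reduction modulo $p$, so it suffices to check the identities over the fraction field. In characteristic $0$, the cohomology of the curve injects into that of the affine curve obtained by removing the fibers over $x_1,\dots,x_r,\infty$. On that curve $\eta_i$ is the class of $\alpha_iu\,dx/(x-x_i)$, and $\nabla_j$ acts by differentiating forms, with $\partial_ju=\alpha_ju/(x-x_j)$. Now (2) follows by partial fractions, and (3) says that $d(\phi u)$ has class zero.

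(4) By \eqref{eq:u}, $u_\tau^p=w\,u_{p\tau}$ with $w=\prod_{j\neq i}(x-x_j)^{-\lfloor p\alpha_j(\tau)\rfloor}$. The class $F\eta_i(\tau)$ is represented by $(0,0,-w\,u_{p\tau})$. The function $z=(w-w(x_i))u_{p\tau}$ is regular on $C_2$, and $dz=-w(x_i)\,du_{p\tau}$. Subtracting the coboundary $(0,dz,-z)$ leaves $w(x_i)\cdot(0,du_{p\tau},-u_{p\tau})$. This represents $w(x_i)\eta_i(p\tau)$, since $\alpha_i(p\tau)\equiv0\bmod p$ by \eqref{eq:digit}.
\end{proof}

We record a consequence of (2). Let $\rho\in R[x]$ have degree less than $f(\tau)$, and put $Q=\alpha_i-(x-x_i)\rho$. Then, for $j\neq i$,
\begin{equation}\label{eq:KS}
(x_i-x_j)\nabla_j(\eta_i-[\rho])\equiv\alpha_j\eta_i-Q(x_j)\eta_j\pmod{\omega_\tau}.
\end{equation}
Note that $Q=0$ if and only if $\rho=0$ and $\alpha_i\equiv0\bmod p$.

\section{Families of $\OO$-ordinary cyclic covers}\label{sec:criterion}

We keep Notation \ref{not:cyclic}. Theorem \ref{thm:criterion} has been reduced to the following statement.

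\begin{proposition}\label{prop:orbit}
Let $\OO$ be a Frobenius orbit of faithful characters. All closed fibers of $C$ are $\OO$-ordinary if and only if $(S_\tau)$ or $(S_{\ts})$ holds for every indefinite $\tau\in\OO$.
\end{proposition}

We first classify horizontal complements of the Hodge bundle, then relate them to $\OO$-ordinariness, and conclude in Section \ref{sec:proof}.

\subsection{Horizontal complements of the Hodge bundle}

\begin{proposition}\label{prop:key}
Let $\tau$ be indefinite, and let $U\subset H_\tau$ be a horizontal submodule with $H_\tau=\omega_\tau\oplus U$. Then at least one of the following holds:
\begin{enumerate}
\item $U$ is spanned by $f(\ts)$ classes $\eta_i(\tau)$ with $\alpha_i(\tau)\equiv0\bmod p$;
\item $U^\perp$ is spanned by $f(\tau)$ classes $\eta_i(\ts)$ with $\alpha_i(\ts)\equiv0\bmod p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pair $(\ts,U^\perp)$ satisfies the same hypotheses as $(\tau,U)$; we mark the objects attached to it with a star. Put $c=f(\tau)$, so that $c,c^*\geq1$ and $c+c^*=r-2$. For each $i$ there is a unique $\rho_i\in R[x]$ of degree less than $c$ with $\xi_i=\eta_i-[\rho_i]\in U$. Set
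\[
Q_i=\alpha_i-(x-x_i)\rho_i,\qquad S=\{i\mid Q_i=0\}.
\]
Thus $\deg Q_i\leq c$ and $Q_i(x_i)=\alpha_i$. For $i\in S$ we have $\eta_i\in U$ and $\alpha_i\equiv0\bmod p$. By Lemma \ref{lem:formulas}(1), it suffices to show that $|S|\geq c^*$ or $|S^*|\geq c$.

\smallskip
\emph{Step 1: equations for the $Q_i$.}
Let $i\neq j$. Since $U$ is horizontal and $U\cap\omega_\tau=0$, \eqref{eq:KS} gives
\begin{equation}\label{eq:xi}
(x_i-x_j)\nabla_j\xi_i=\alpha_j\xi_i-Q_i(x_j)\xi_j.
\end{equation}
Expand this by Lemma \ref{lem:formulas}(2). The terms in $\eta_i,\eta_j$ cancel, and there remains
\[
(x_i-x_j)\Big(\partial_j\rho_i+\alpha_j\frac{\rho_i-\rho_i(x_j)}{x-x_j}\Big)=\alpha_j\rho_i-Q_i(x_j)\rho_j.
\]
After multiplication by $(x-x_i)(x-x_j)$, this becomes
\begin{equation}\label{eq:E}
(x_j-x_i)(x-x_j)\,\partial_jQ_i=(x-x_i)\big(Q_i(x_j)Q_j-\alpha_jQ_i\big).
\end{equation}

If $\deg\phi\leq c+1$, then $\sum_i\phi(x_i)\xi_i\in U\cap\omega_\tau=0$ by Lemma \ref{lem:formulas}(3), so
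\begin{equation}\label{eq:rel}
\sum_i\phi(x_i)\rho_i=\phi'-\sum_i\alpha_i\frac{\phi-\phi(x_i)}{x-x_i}.
\end{equation}
By linearity, $\phi$ may have coefficients in the fraction field $K$ of $R$. For $\deg\phi\leq c$, multiply \eqref{eq:rel} by $x$ and subtract the same identity for $x\phi$. The result is
\begin{equation}\label{eq:interp}
\sum_i\phi(x_i)Q_i=\phi\qquad(\deg\phi\leq c).
\end{equation}

Finally, apply $(x_i-x_j)\partial_j$ to $\langle\xi_i,[1]^*\rangle=1/\Pi'(x_i)$. We have $\nabla_j[1]^*=\xi_j^*+[\rho_j^*]^*$ and $\langle\xi_i,\xi_j^*\rangle=0$. With \eqref{eq:xi}, we obtain
\[
\frac{\alpha_j}{\Pi'(x_i)}-\frac{Q_i(x_j)}{\Pi'(x_j)}+\frac{(x_i-x_j)\rho_j^*(x_i)}{\Pi'(x_i)}=\frac1{\Pi'(x_i)}.
\]
As $\alpha_j^*=1-\alpha_j$, this says
\begin{equation}\label{eq:dual}
\Pi'(x_j)\,Q_j^*(x_i)=-\Pi'(x_i)\,Q_i(x_j).
\end{equation}

\smallskip
\emph{Step 2: poles of the $Q_i$.}
Let $v$ be one of the following valuations of $K$, with an associated set $J$ and polynomial $\phi_0$:
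\begin{itemize}
\item the order along $x_j=x_l$, with $J=\{j,l\}$ and $\phi_0=(x-x_j)(x-x_l)$;
\item the order along $x_j=\infty$, with $J=\{j\}$ and $\phi_0=1-x/x_j$.
\end{itemize}
Extend $v$ to $K[x]$ by taking the minimum over the coefficients. We claim that $v(Q_i)\geq0$ for all $i\notin J$.

Suppose that $\min_{i\notin J}v(Q_i)=-e<0$, and let $T$ be the set of $i\notin J$ at which the minimum is attained. For $b\notin J$, the derivation $\partial_b$ does not decrease $v$. So for distinct $i,b\in T$, equation \eqref{eq:E} for the pair $(i,b)$ gives $v(Q_i(x_b)Q_b)\geq-e$, that is, $v(Q_i(x_b))\geq0$. The latter also holds for $b=i$. Multiply $Q_i$ by the $e$-th power of a uniformizer and reduce. We get a non-zero polynomial of degree at most $c$ over the residue field, which vanishes at the distinct elements $x_b$, $b\in T$. Hence $|T|\leq c$.

Fix $i\in T$, and apply \eqref{eq:rel} to $\phi=\phi_0\prod_{b\in T\setminus\{i\}}(x-x_b)$, which has degree at most $c+1$. The right side has valuation at least $0$. On the left, the terms indexed by $J$ and by $T\setminus\{i\}$ vanish, the term indexed by $i$ has valuation $-e$, and the others have larger valuation. This contradiction proves the claim.

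\smallskip
\emph{Step 3: two graphs.}
Let $j\neq l$, and let $v$ be the order along $x_j=x_l$. Equation \eqref{eq:rel} for $\phi=1$ reads $\sum_i\rho_i=0$. By Step 2, $v(Q_j)\geq0$ if and only if $v(Q_l)\geq0$. Let $\Gamma$ be the graph on $\{1,\dots,r\}$ whose edges are the pairs $\{j,l\}$ for which this holds. It has two properties.

(a) \emph{Every pair $\{j,l\}$ is an edge of $\Gamma$ or of $\Gamma^*$.}
Suppose that $v(Q_j)<0$, and let $i\neq j,l$. By Step 2, $Q_i$ and hence $\partial_jQ_i$ have valuation at least $0$. So \eqref{eq:E} gives $v(Q_i(x_j)Q_j)\geq0$, and $v(Q_i(x_j))\geq1$. Since $v(\Pi'(x_j))=1$, \eqref{eq:dual} gives $v(Q_j^*(x_i))\geq0$. This holds for $r-2>c^*$ values of $i$, so $v(Q_j^*)\geq0$ by Lagrange interpolation.

(b) \emph{If $\{j,l\}$ is an edge of $\Gamma$ and $j,l\notin S$, then $Q_j$ and $Q_l$ are proportional over $K$.}
As rational functions of $x_j$, the coefficients of $Q_l$ can have poles only at $\infty$ and at the $x_b$, $b\neq j$. Step 2 and the definition of $\Gamma$ exclude all of these, so $Q_l$ does not involve $x_j$. Hence $Q_l(x_j)\neq0$, and \eqref{eq:E} for the pair $(l,j)$ gives $Q_l(x_j)Q_j=\alpha_jQ_l$.

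\smallskip
\emph{Step 4: conclusion.}
Suppose that $|S|<c^*$ and $|S^*|<c$. Let $N$ be the complement of $S\cup S^*$; it is non-empty. A graph and its complement cannot both be disconnected. So by (a) and by symmetry, we may assume that the subgraph of $\Gamma$ induced on $N$ is connected. By (b), the $Q_i$ with $i\in N$ span a line in $K[x]$.

Put $\Sigma=\prod_{i\in S^*}(x-x_i)$. Both $\Sigma$ and $x\Sigma$ have degree at most $c$. For either choice of $\phi$, only the indices in $N$ contribute to \eqref{eq:interp}. So $\Sigma$ and $x\Sigma$ lie on the same line, which is absurd.
\end{proof}

\subsection{Chains of subbundles}
Fix an orbit $\OO$ as in Proposition \ref{prop:orbit}. We use the letters $H_\sigma$, $\omega_\sigma$ also for the fibers at a closed point.

\begin{definition}
A \emph{$d$-chain} at a closed point of $\Spec R$ is a collection of $d$-dimensional subspaces $U_\sigma\subset H_\sigma$, $\sigma\in\OO$, such that for each $\sigma$
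\begin{equation}\label{eq:chain}
U_{p\sigma}=F(U_\sigma)\qquad\text{or}\qquad U_{p\sigma}=V^{-1}(U_\sigma).
\end{equation}
A $d$-chain over $R$ is a collection of subbundles whose fibers at every closed point form a $d$-chain.
\end{definition}

The first equality in \eqref{eq:chain} forces $d\leq f(\sigma^*)$, and the second forces $d\geq f(\sigma^*)$. When $d=f(\sigma^*)$, each of them says that $H_\sigma=\omega_\sigma\oplus U_\sigma$ and $U_{p\sigma}=\im F$. So which equality holds does not depend on the point. As $R$ is reduced, a chain over $R$ satisfies \eqref{eq:chain} over $R$, and its members are therefore horizontal. Taking orthogonal complements exchanges the two equalities, and turns a $d$-chain for $\OO$ into an $(r-2-d)$-chain for $\OO^*$.

\begin{lemma}\label{lem:chain}
Let $B=\{f(\ts)\mid\tau\in\OO\text{ indefinite}\}$.
\begin{enumerate}
\item If a closed fiber of $C$ has a $d$-chain for every $d\in B$, then it is $\OO$-ordinary.
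\item If all closed fibers are $\OO$-ordinary, there is a $d$-chain over $R$ for every $d\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that, modulo $p$, the map $\Phi_\sigma$ of \eqref{eq:Phi} sends the line $\bigwedge^dU_\sigma$ onto $\bigwedge^dU_{p\sigma}$. Put $d'=f(\sigma^*)$. The claim is clear if $d\leq d'$. If $d>d'$, then $U_{p\sigma}=V^{-1}(U_\sigma)$, so $U_\sigma\cap\omega_\sigma$ has dimension $d-d'$. Choose $z_1,\dots,z_{d'}\in M_\sigma$ and $w_1,\dots,w_{d-d'}\in M_{p\sigma}$ such that the $z_i$ and the $Vw_j$ lift a basis of $U_\sigma$. Then $\Phi_\sigma$ sends their exterior product to that of the $Fz_i$ and the $w_j$, and these lift a basis of $V^{-1}(U_\sigma)$. This proves the claim.

Hence the composite of the $\Phi_\sigma$ around $\OO$ is not nilpotent modulo $p$, and it has a slope $0$. That is, $\nu_\OO(d)=\mu_\OO(d)$. Thus $\nu_\OO$ passes through all the break points of $\mu_\OO$, and by convexity the two polygons agree.

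(2) Choose $\tau\in\OO$ with $f(\ts)=d$, and put $U_{p\tau}=\im F$. Define $U_{p^2\tau},\dots,U_{p^{|\OO|}\tau}=U_\tau$ successively by the first formula in \eqref{eq:chain} if $d\leq f(\sigma^*)$, and by the second otherwise. By induction, each $U_\sigma$ is a subbundle whose fiber at any closed point is spanned by the vectors $e_{\sigma,1},\dots,e_{\sigma,d}$ of \eqref{eq:standard}. Indeed, by \eqref{eq:standard}, the relevant map $F:U_\sigma^{(p)}\to H_{p\sigma}$ or $V:H_{p\sigma}\to(H_\sigma/U_\sigma)^{(p)}$ has constant rank, so its image and kernel are subbundles whose formation commutes with passing to fibers. These spans form a chain, again by \eqref{eq:standard}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:orbit}}\label{sec:proof}
For an indefinite $\tau$, write $d=f(\ts)$, $k=k(\tau)$ and $\tau_t=p^t\tau$. Given a set $S$ of $d$ indices, let $W_t\subset H_{\tau_t}$ be the span of the $\eta_i(\tau_t)$ with $i\in S$.

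\smallskip
\emph{Necessity.}
Assume that all closed fibers are $\OO$-ordinary. Let $\tau\in\OO$ be indefinite, and let $(U_\sigma)$ be a $d$-chain over $R$. Since $f(\tau_k^*)=d$, the subbundle $U_{\tau_k}$ is a horizontal complement of $\omega_{\tau_k}$. Apply Proposition \ref{prop:key} to it. After replacing $\tau$ by $\ts$ and the chain by its orthogonal if necessary, we find a set $S$ of $d$ indices for which the statement
\[
(P_t)\qquad U_{\tau_t}=W_t,\quad\text{and}\quad\alpha_i(\tau_t)\equiv0\bmod p\ \text{ for all }i\in S
\]
holds with $t=k$. We show that $(P_{t+1})$ implies $(P_t)$ for $1\leq t<k$.

By $(P_{t+1})$, \eqref{eq:digit} and Lemma \ref{lem:formulas}(4), we have $U_{\tau_{t+1}}=F(W_t)$. Hence $d\leq f(\tau_t^*)$, and the inequality is strict by the minimality of $k$. Therefore $F(U_{\tau_t})=U_{\tau_{t+1}}=F(W_t)$. Since the Frobenius of $R$ is faithfully flat, this gives
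\[
U_{\tau_t}+\omega_{\tau_t}=W_t+\omega_{\tau_t}.
\]
Let $i\in S$. Choose $\rho$ with $\eta_i(\tau_t)-[\rho]\in U_{\tau_t}$, and put $Q=\alpha_i(\tau_t)-(x-x_i)\rho$. As $U_{\tau_t}$ is horizontal, \eqref{eq:KS} gives
\[
Q(x_j)\,\eta_j(\tau_t)\in W_t+\omega_{\tau_t}\qquad\text{for all }j\notin S.
\]
Since $d+1\leq f(\tau_t^*)$, Lemma \ref{lem:formulas}(1) forces $Q(x_j)=0$. So $Q$ has $r-d=f(\tau)+2$ roots, whereas $\deg Q\leq f(\tau_t)<f(\tau)$. Thus $Q=0$, that is, $\eta_i(\tau_t)\in U_{\tau_t}$ and $\alpha_i(\tau_t)\equiv0\bmod p$. Now $W_t\subset U_{\tau_t}$ are subbundles of rank $d$, so they are equal. This proves $(P_t)$.

By $(P_1),\dots,(P_k)$ and \eqref{eq:digit}, we have $p^k\alpha_i(\tau)=\alpha_i(\tau_k)<1$ for all $i\in S$. So $(S_\tau)$ holds.

\smallskip
\emph{Sufficiency.}
Fix a closed point and $d\in B$. By Lemma \ref{lem:chain}(1), it suffices to construct a $d$-chain. The orbit $\OO$ is the disjoint union of the segments $\{\tau_1,\dots,\tau_{k(\tau)}\}$, as $\tau$ runs over the characters in $\OO$ with $f(\ts)=d$. For each segment we need $d$-dimensional subspaces $U_{\tau_1},\dots,U_{\tau_k}$ such that consecutive ones satisfy \eqref{eq:chain}, the first is $\im F$, and the last is a complement of $\omega_{\tau_k}$. The last two properties give \eqref{eq:chain} at the junctions of the segments.

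If $(S_\tau)$ holds, let $S$ consist of $d$ indices with $\alpha_i(\tau)<p^{-k}$. By Lemma \ref{lem:formulas}(4), $F(W_t)=W_{t+1}$ for $0\leq t<k$. By Lemma \ref{lem:formulas}(1), $W_0$ and $W_k$ are complements of $\omega_\tau$ and $\omega_{\tau_k}$. Hence all the $W_t$ have dimension $d$, and $W_1=\im F$. We take $U_{\tau_t}=W_t$. If instead $(S_{\ts})$ holds, we apply this construction to $\ts$ and take orthogonal complements, noting that $(\im F)^\perp=\ker V=\im F$. \qed

\section{Non-$\D$-ordinary covers branched at four points}\label{sec:four}

From now on, $G$ is again an arbitrary abelian group.

\begin{proposition}\label{prop:four}
Let $r=4$. The non-$\D$-ordinary locus is non-empty if $p\geq11$, or if $p=7$ and the datum is not equivalent to $\gamma_8$ or $\gamma_9$.
\end{proposition}

\begin{proof}
A character $\tau$ is indefinite exactly when its four exponents are non-zero and have sum $2$. Then $f(\tau)=f(\ts)=1$, and we put
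\[
\lambda(\tau)=\min_i\|\alpha_i(\tau)\|.
\]
One of $(S_\tau)$, $(S_{\ts})$ holds if and only if $\lambda(\tau)<p^{-k(\tau)}$. By Theorem \ref{thm:criterion}, it suffices to find an indefinite $\tau$ with $\lambda(\tau)\geq1/p$. For $p\geq11$ this is done in Lemma \ref{lem:ninth}, and for $p=7$ in Lemma \ref{lem:seventh}.
\end{proof}

The number $\lambda(\tau)$ is the orbifold degree of the line bundle $\omega_\tau$ \cite[Theorem 1]{EKZ}, but we do not need this interpretation.

\begin{lemma}\label{lem:exists}
If $r=4$, there is an indefinite character.
\end{lemma}

\begin{proof}
Let $b(z)=\langle z\rangle(1-\langle z\rangle)$, an even function on $\Q/\Z$. If $\tau$ is not indefinite, then
\[
\sum_{i=1}^4b(\alpha_i(\tau))=\sum_{j=2}^4b(\alpha_1(\tau)+\alpha_j(\tau)).
\]
This is clear for $\tau=0$. Otherwise we may assume by evenness that $\sum_i\alpha_i=1$, and then both sides equal $2\sum_{i<j}\alpha_i\alpha_j$. The average of $b$ over the subgroup of order $d$ of $\Q/\Z$ is $\frac16(1-d^{-2})$. So the average over $\tg$ of the left side is at least $\frac12$, and that of the right side is less than $\frac12$. Hence the identity fails for some $\tau$.
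\end{proof}

\begin{notation}\label{not:four}
Let $\tau$ be an indefinite character for which $\eps=\lambda(\tau)$ is maximal, and put $s=1+\eps$. After conjugating $\tau$ and reordering the branch points, its exponents are
\[
(\eps,\,1-\beta_1,\,1-\beta_2,\,1-\beta_3),\qquad\eps\leq\beta_1\leq\beta_2\leq\beta_3\leq1-\eps,\qquad\beta_1+\beta_2+\beta_3=s.
\]
We say that a tuple of integers $(n;c_1,c_2,c_3)$ \emph{improves} $\tau$ if
\[
\|n\eps\|>\eps,\qquad c_1+c_2+c_3=n-1+\lfloor n\eps\rfloor,\qquad\eps<n\beta_j-c_j<1-\eps\quad(j=1,2,3).
\]
In that case the exponents of $n\tau$ are $\langle n\eps\rangle$ and the $c_j+1-n\beta_j$. They have sum $2$, so $n\tau$ is indefinite and $\lambda(n\tau)>\eps$. Hence no tuple improves $\tau$.
\end{notation}

\begin{lemma}\label{lem:ninth}
We have $\eps\geq1/9$.
\end{lemma}

\begin{proof}
We distinguish six cases. In each row of the table, the conditions of all earlier rows are assumed to fail. The bounds in the third column then follow from $\beta_1+\beta_2+\beta_3=s$. Multiplying them by $n$, and using $\eps\leq\beta_1\leq\beta_2\leq\beta_3\leq1-\eps$, shows that the tuple improves $\tau$ for $\eps$ in the stated range.
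\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllll}
\toprule
&condition&bounds&tuple&range\\
\midrule
(a)&$\beta_3>\frac s2$&$\beta_2<\frac{1-\eps}2$, $\frac s2<\beta_3$&$(2;0,0,1)$&$\eps<\frac13$\\
(b)&$\beta_2>\frac s3$, $\beta_1<\frac{1-\eps}3$&$\beta_1<\frac{1-\eps}3$, $\frac s3<\beta_2$, $\beta_3\leq\frac s2$&$(3;0,1,1)$&$\eps<\frac15$\\
(c)&$\beta_2>\frac s3$&$\frac{1-\eps}3\leq\beta_1$, $\beta_3<\frac13+\eps$&$(4;1,1,1)$&$\eps\leq\frac2{15}$\\
(d)&$\beta_3<\frac{2s}5$&$\frac{4s}{15}<\beta_1$, $\beta_3<\frac{2s}5$&$(4;1,1,1)$&$\eps<\frac2{13}$\\
(e)&$\beta_1>\frac s5$&$\frac s5<\beta_1$, $\beta_2\leq\frac s3$, $\frac{2s}5\leq\beta_3\leq\frac s2$&$(5;1,1,2)$&$\eps<\frac18$\\
(f)&otherwise&$\frac s6\leq\beta_1\leq\frac s5$, $\frac{3s}{10}\leq\beta_2\leq\frac s3$, $\frac{7s}{15}\leq\beta_3\leq\frac s2$&$(7;1,2,3)$&$\eps<\frac19$\\
\bottomrule
\end{tabular}
\end{center}
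Thus, if $\eps<1/9$, some tuple improves $\tau$, which is impossible.
\end{proof}

\section{Non-$\D$-ordinary covers branched at more than four points}\label{sec:more}

\begin{proposition}\label{prop:more}
The non-$\D$-ordinary locus is non-empty if $p\geq7$ and $r\geq5$, if $p=5$ and $r\geq6$, and if $p=3$ and $r\geq7$.
\end{proposition}

\begin{proof}
For $d\geq2$ prime to $p$, put
\[
E_p(d)=\frac1d\sum_{j=0}^{d-1}\big\lfloor p\,\|j/d\|\big\rfloor.
\]
Let $\Lambda\subset\tg$ be minimal among the subgroups on which every $\alpha_i$ is non-zero, and let $d_i\geq2$ be the order of $\alpha_i(\Lambda)\subset\Q/\Z$. If $|\Lambda|$ is even, then $2\Lambda\neq\Lambda$, so some $\alpha_i$ vanishes on $2\Lambda$. Hence either all the $d_i$ are odd, or some $d_i$ equals $2$.

Suppose that the locus is empty, and average the inequality of Lemma \ref{lem:ineq} over $\Lambda$. The trivial character contributes $0$, so
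\[
\sum_{i=1}^rE_p(d_i)<p-1.
\]
On the other hand, Lemma \ref{lem:E} shows that this sum is at least
\begin{align*}
5\cdot\tfrac{p-1}5&=p-1&&\text{if }p\geq11,\ r\geq5;\\
\min\{5\cdot\tfrac65,\ \tfrac32+4\cdot\tfrac98\}&=6&&\text{if }p=7,\ r\geq5;\\
6\cdot\tfrac23&=4&&\text{if }p=5,\ r\geq6;\\
\min\{7\cdot\tfrac27,\ \tfrac12+6\cdot\tfrac14\}&=2&&\text{if }p=3,\ r\geq7.
\end{align*}
Each case is a contradiction.
\end{proof}

\begin{lemma}\label{lem:ineq}
If the non-$\D$-ordinary locus is empty, then every $\tau\in\tg$ satisfies
\[
\sum_{i=1}^r\big\lfloor p\,\|\alpha_i(\tau)\|\big\rfloor\leq p-1.
\]
\end{lemma}

\begin{proof}
The left side is an integer, and it is the same for $\tau$ and $\ts$. We may assume $\tau\neq0$. If $f(\tau)=0$, then $\sum_i\lfloor p\alpha_i\rfloor<p\sum_i\alpha_i=p$, because not all $p\alpha_i$ are integers. So we may assume that $\tau$ is indefinite and, by Theorem \ref{thm:criterion}, that $(S_{\ts})$ holds.

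Put $q=p^{k(\tau)}$. There is a set $S$ of $f(\tau)$ indices with $\alpha_i>1-1/q$. For these, $\lfloor p\|\alpha_i\|\rfloor=0$ and $\lfloor q\alpha_i\rfloor=q-1$. Since $f(q\tau)=f(\tau)$, \eqref{eq:CW} gives $\sum_i\lfloor q\alpha_i\rfloor=(q-1)(f(\tau)+1)$. Hence
\[
\sum_{i\notin S}\lfloor p\alpha_i\rfloor\leq\frac pq\sum_{i\notin S}\lfloor q\alpha_i\rfloor=\frac pq(q-1)<p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:E}
Let $d\geq2$ be prime to $p$.
\begin{enumerate}
\item If $p\geq11$, then $E_p(d)\geq\frac{p-1}5$.
\item $E_7(2)=\frac32$, $E_7(8)=\frac98$, and $E_7(d)\geq\frac65$ for $d\neq8$.
\item $E_5(d)\geq\frac23$.
\item $E_3(2)=\frac12$, $E_3(4)=\frac14$, and $E_3(d)\geq\frac27$ for $d\neq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The average of $\|j/d\|$ is $\kappa=\lfloor d^2/4\rfloor/d^2$. It satisfies $\kappa\geq\frac15$ and $12\kappa\geq3-\frac1d$. For $1\leq j<d/2$, the numbers $\langle pj/d\rangle$ are distinct multiples of $1/d$, so their sum is at most that of the numbers $1-j/d$. For $j=d/2$ we have $\langle pj/d\rangle=1-j/d$. Therefore
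\[
E_p(d)\geq\frac1d\sum_{j=1}^{d-1}\big((p+1)\|j/d\|-1\big)=(p-11)\kappa+12\kappa-1+\frac1d\geq\frac{p-11}5+2=\frac{p-1}5.
\]

(2)--(4) The integer $\lfloor p\|z\|\rfloor$ counts the $t$ with $1\leq t\leq\frac{p-1}2$ and $\|z\|\geq t/p$. For each such $t$, exactly $d-1-2\lfloor td/p\rfloor$ residues $j$ satisfy $\|j/d\|\geq t/p$. Summing over $t$ gives
\[
E_p(d)=\frac1p\Big(\frac{(p-1)^2}4+\frac{e(d)}d\Big),\qquad e(d)=p\sum_{t=1}^{(p-1)/2}\big(2\langle td/p\rangle-1\big).
\]
For $d\equiv1,\dots,p-1\bmod p$, the values of $e(d)$ are $-9,3,1,-1,-3,9$ if $p=7$; they are $-4,2,-2,4$ if $p=5$; and they are $-1,1$ if $p=3$. It remains to look at the smallest $d\geq2$ in the classes where $e(d)<0$:
\begin{gather*}
E_7(4)=\tfrac54,\quad E_7(5)=E_7(15)=\tfrac65,\quad E_7(8)=\tfrac98,\\
E_5(3)=E_5(6)=\tfrac23,\qquad E_3(4)=\tfrac14,\quad E_3(7)=\tfrac27.\qedhere
\end{gather*}
\end{proof}

\section{Examples: families with no non-$\D$-ordinary smooth cover}\label{sec:examples}

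\begin{proposition}\label{prop:examples}
The non-$\D$-ordinary locus is empty for:
\begin{enumerate}
\item $\gamma_8$ at $p=3,5,7$, and $\gamma_9$ at $p=2,5,7$;
\item $(\Z/11\Z,5,(1,3,4,5,9))$ at $p=3,5$;
\item $(\Z/7\Z,6,(1,2,3,4,5,6))$ at $p=3$;
\item $(\Z/7\Z,r,\au)$ at $p=2$, for any $r\geq4$, where $\au$ consists of copies of the pair $(1,6)$ and, if $r$ is odd, one copy of $(1,2,4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We check the condition of Theorem \ref{thm:criterion}.

(1) A character which is not faithful has a zero exponent, so it is not indefinite. Up to order and conjugation, the exponents of a faithful character $\tau$ are $\frac18(1,4,5,6)$, respectively $\frac19(1,4,6,7)$. So $f(\tau)=1$, $k(\tau)=1$ and $\lambda(\tau)<1/p$.

(2) The entries of $\au$ are the non-zero squares modulo $11$, and $p$ is one of them, so $k(\tau)=1$ for all $\tau$. Up to order and conjugation, the exponents of $\tau\neq0$ are $\frac1{11}(2,6,7,8,10)$. Then $f(\ts)=1$, and $\frac2{11}<\frac1p$.

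(3) Every $\tau\neq0$ has exponents $\frac17,\dots,\frac67$ in some order. So $k(\tau)=1$ and $f(\ts)=2$, and two exponents are less than $\frac13$.

(4) Let $\tau\neq0$. The exponents of each pair have sum $1$, and those of the triple are permuted by $\tau\mapsto2\tau$. So $k(\tau)=1$. Then $\sum_i\lfloor2\alpha_i\rfloor=f(\tau)+1$, so exactly $r-f(\tau)-1=f(\ts)+1$ exponents are less than $\frac12$.
\end{proof}

\begin{remark}
At $p=3$, the locus is also empty for $(\Z/m\Z,4,(1,2,-2,-1))$, for every $m\geq4$ prime to $3$. Indeed, all characters with $2\tau\neq0$ are indefinite and no others are, so $k(\tau)=1$; and $\min\{\|z\|,\|2z\|\}<\frac13$ unless $z\equiv\pm\frac13\bmod\Z$.
\end{remark}

\begin{remark}
Consider the datum $(\Z/7\Z,4,(1,1,2,3))$ studied in \cite[Proposition 3]{LMS2}, at $p=2$. Up to conjugation, the indefinite characters have exponents $\frac17(5,5,3,1)$, with $k(\tau)=1$, and $\frac17(4,4,1,5)$, with $k(\tau)=2$. Since $\frac17<\frac14$, every smooth cover in this family is $\D$-ordinary. So $p=2$ should be excluded from that proposition when only smooth covers are counted.
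\end{remark}

\appendix

\section{The case $p=7$, $r=4$}\label{app}

\begin{lemma}\label{lem:seventh}
In Notation \ref{not:four}, if $\eps<1/7$, then the monodromy datum is equivalent to $\gamma_8$ or $\gamma_9$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ninth} and its proof, $\frac19\leq\eps<\frac17$, and we are in one of the cases (c), (e), (f). We first determine $\tau$, and then show that it generates $\tg$.

Given a tuple $(n;c_1,c_2,c_3)$, write $\delta_j=n\beta_j-c_j$. We use tuples with $9\leq n\leq12$ and $c_1+c_2+c_3=n$. For these, $\delta_1+\delta_2+\delta_3=n\eps$, and the tuple improves $\tau$ if $\eps>\frac1{n-1}$ and $\eps<\delta_j<1-\eps$ for all $j$. Note that $1-\eps>6\eps$.

\smallskip
\emph{Case (c).}
Since $(4;1,1,1)$ does not improve $\tau$, we have $4\beta_3\geq2-\eps$, and $\eps>\frac2{15}>\frac18$. For $(9;2,3,4)$ we find $\delta_1\geq1-3\eps>4\eps$, $\delta_2>3\eps$ and $\delta_3\geq\frac{2-9\eps}4>\eps$. So each $\delta_j$ is less than $5\eps$, and the tuple improves $\tau$. This case does not occur.

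\smallskip
\emph{Case (e).}
Since $(5;1,1,2)$ does not improve $\tau$, we have $\frac{2-\eps}5\leq\beta_2\leq\frac s3$. Hence $\eps\geq\frac18$, and $\beta_1\geq\frac{2s}3-\beta_3$.

If $9\beta_3\leq4+\eps$, then $9\beta_1\geq2+5\eps$, and $(4;1,1,1)$ improves $\tau$. If $10\beta_3>5+\eps$, then $(10;2,3,5)$ improves $\tau$: indeed $\delta_1,\delta_3>\eps$ and $5\eps<1-2\eps\leq\delta_2\leq\frac{1+10\eps}3<1-\eps$, whence $\delta_1,\delta_3<5\eps$.

So $\frac{4+\eps}9<\beta_3\leq\frac{5+\eps}{10}$, and $\beta_1\geq\frac{5+17\eps}{30}$. For $(9;2,3,4)$ we find
\[
\delta_1\geq\tfrac{51\eps-5}{10}>\eps,\qquad2\eps<\tfrac{3-9\eps}5\leq\delta_2\leq3\eps,\qquad\delta_3>\eps,
\]
whence $\delta_1,\delta_3<6\eps$. As this tuple does not improve $\tau$, we must have $\eps=\frac18$. The exponents of $\tau$ are then $(\frac18,\frac34-t,\frac58,\frac12+t)$, with $-\frac1{80}\leq t<\frac1{24}$.

Suppose $t\neq0$. There is an integer $n\equiv2\bmod8$ for which $z=-nt$ lies in $(\frac18,\frac38)$. Indeed, if $|t|<\frac1{32}$ the values of $z$ form an arithmetic progression with step less than $\frac14$, and otherwise we take $n=-6$. Then $n\tau$ has exponents $(\frac14,\frac12+z,\frac14,1-z)$, contradicting the maximality of $\eps$. Hence $\tau$ has exponents $\frac18(1,6,5,4)$.

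\smallskip
\emph{Case (f).}
We use the bounds in the table. If $12\beta_2>4+\eps$, then $(12;2,4,6)$ improves $\tau$. So $\beta_1\geq\frac s2-\beta_2\geq\frac{2+5\eps}{12}$. Now $(10;2,3,5)$ improves $\tau$ unless $\eps=\frac19$. When $\eps=\frac19$, the tuple $(7;1,2,3)$ improves $\tau$ unless $\beta_3=\frac59$, and then $(4;0,1,2)$ improves $\tau$ unless $\beta_1=\frac29$. Hence $\tau$ has exponents $\frac19(1,7,6,4)$.

\smallskip
It remains to prove that $\tau$ generates $\tg$. Put $m=1/\eps\in\{8,9\}$. Let $L$ be the lattice of all $y\in\Q^4$ with $\sum_iy_i=0$ such that $y/m$ is congruent modulo $\Z^4$ to the exponent vector of a character. Let $L_0\subset L$ be the sublattice corresponding to the multiples of $\tau$. A character is determined by its exponents, so we must show that $L=L_0$. The maximality of $\eps$ gives:
\begin{itemize}
\item[($*$)] if $w/m$ is congruent to the exponent vector of a character, $\sum_iw_i=2m$, and $y\in L$, then $w+y\notin(1,m-1)^4$.
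\end{itemize}
Suppose that $y\in L\setminus L_0$.

\smallskip
\emph{The case $m=8$.}
Order the branch points so that $\tau$ has exponents $\frac18(1,5,6,4)$. Then ($*$) applies to $w=(1,5,6,4)$, $(5,1,6,4)$ and $(2,2,4,8)$. The lattice $L_0$ contains $(1,-3,-2,4)$, $(2,2,-4,0)$ and $(4,-4,0,0)$. Translating $y$ by $L_0$ and changing its sign, we may assume $|y_4|\leq2$, $-2\leq y_3\leq0$ and $|y_1-y_2|\leq4$.

If $\max\{y_1,y_2\}>0$ and $\min\{y_1,y_2\}<2$, one of the first two choices of $w$ contradicts ($*$). If $\min\{y_1,y_2\}\geq2$, then $y=(2,2,-2,-2)$, and we replace $y$ by $(2,2,-4,0)-y=(0,0,-2,2)$. So we may assume $y_1,y_2,y_3\leq0<y_4\leq2$. Choose an integer $n\geq1$ with $1<ny_4\leq2$. Then $(2,2,4,8)-ny\in(1,7)^4$, contradicting ($*$).

\smallskip
\emph{The case $m=9$.}
Order the branch points so that $\tau$ has exponents $\frac19(1,4,7,6)$. Multiplication by $4$ permutes the first three exponents cyclically; we index these coordinates modulo $3$. By ($*$), there is no $y\in L$ and index $i$ with
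\begin{equation}\label{eq:box}
0<y_i<7,\qquad-3<y_{i+1}<4,\qquad-6<y_{i-1}<1
\end{equation}
and with last coordinate in $(-5,2)$.

The lattice $L_0$ contains $(1,4,-2,-3)$, as well as $(6,-3,-3,0)$ and its images under cyclic permutation of the first three coordinates. Translate $y$ by the first vector so that its last coordinate lies in $(-3,0]$. Then $\bar y=\frac13(y_1+y_2+y_3)\in[0,1)$. Translate by the others so that $y_1^2+y_2^2+y_3^2$ is minimal. Then $|y_i-\bar y|\leq3$, and so $-3\leq y_i<4$, for $i=1,2,3$.

Since $y\neq0$, one of $y_1,y_2,y_3$ is positive, and one is less than $1$. It follows that $y_i>0$ and $y_{i-1}<1$ for some $i$. As \eqref{eq:box} fails, $y_{i+1}=-3$, and hence $\bar y=0$. The same argument now applies to $-y$, so $(y_1,y_2,y_3)$ is a permutation of $(3,0,-3)$. For one of $y$ and $-y$ it is a cyclic permutation, and that vector satisfies \eqref{eq:box}. This contradiction completes the proof.
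\end{proof}

\begin{thebibliography}{99}

\bibitem{Blache} R.~Blache, \emph{Generic ordinarity for abelian coverings of the projective line}, arXiv:2607.21033.

\bibitem{BL} G.~Bogo and Y.~Li, \emph{Partial Hasse invariants for genus zero curves in Hilbert modular varieties}, arXiv:2601.16929.

\bibitem{Bouw} I.~Bouw, \emph{The $p$-rank of ramified covers of curves}, Compositio Math. \textbf{126} (2001), 295--322.

\bibitem{CP} R.~Cavalieri and R.~Pries, \emph{Mass formula for non-ordinary curves in one dimensional families}, arXiv:2308.14891.

\bibitem{DM} P.~Deligne and G.~D.~Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem{EM} E.~Eischen and E.~Mantovan, \emph{$p$-adic families of automorphic forms in the $\mu$-ordinary setting}, arXiv:1710.01864.

\bibitem{EKZ} A.~Eskin, M.~Kontsevich and A.~Zorich, \emph{Lyapunov spectrum of square-tiled cyclic covers}, arXiv:1007.5330.

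\bibitem{GN} W.~Goldring and M.-H.~Nicole, \emph{The $\mu$-ordinary Hasse invariant of unitary Shimura varieties}, arXiv:1305.6956.

\bibitem{Igusa} J.~Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 312--314.

\bibitem{LMS1} Y.~Lin, E.~Mantovan and D.~Singhal, \emph{Abelian covers of $\Po$ of $p$-ordinary Ekedahl-Oort type}, arXiv:2303.13350.

\bibitem{LMS2} Y.~Lin, E.~Mantovan and D.~Singhal, \emph{Non-$p$-ordinary smooth abelian covers of $\Po$}, arXiv:2406.09632.

\bibitem{Moonen} B.~Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 223--269.

\bibitem{SV} V.~Schechtman and A.~Varchenko, \emph{Solutions of KZ differential equations modulo $p$}, arXiv:1707.02615.

\bibitem{VV} A.~Varchenko and V.~Vologodsky, \emph{Finding all solutions to the KZ equations in characteristic $p$}, arXiv:2405.05159.

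\end{thebibliography}

\end{document}
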